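\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Dispersion generalized Benjamin-Ono equations]{A short proof of weighted
local well-posedness for dispersion generalized Benjamin-Ono equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Colliander, Kenig and
Staffilani that the equations between Benjamin-Ono and KdV are locally
well-posed, with analytic flow, in a weighted version of the energy space. The
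proof rests on one estimate for the product of two free waves, which follows
from a change of variables and the Cauchy-Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
\partial_t u+\partial_xD_x^{1+a}u+\frac12\partial_x(u^2)=0,\\
u(x,0)=u_0(x),\qquad x,t\in\R,
\end{array}\right.
\end{equation}
where $D_x^{1+a}$ multiplies the Fourier transform by $|\xi|^{1+a}$. Its energy
space is $H^{s_*}$, with $s_*=(1+a)/2$. What is known depends on the value of $a$.

\smallskip
\noindent\underline{$a=0$:} This is the Benjamin-Ono equation. Ionescu and Kenig
\cite{IK} proved global well-posedness for real data in $L^2$.

\noindent\underline{$0<a<1$:} Guo \cite{Guo} obtained local well-posedness in
$H^s$ for $s>1-a$, and Herr, Ionescu, Kenig and Koch \cite{HIKK} obtained global
well-posedness in $L^2$. See \cite{MV} and \cite{AL} for other approaches.

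\noindent\underline{$a=1$:} This is the KdV equation, which Bourgain \cite{B}
solved by iteration in $L^2$, and Kenig, Ponce and Vega \cite{KPV96} in $H^s$
for $s>-3/4$.

\smallskip
For $a<1$ the flow on $H^s$ is not of class $C^2$, as Molinet, Saut and Tzvetkov
\cite{MST} showed, so iteration requires a further condition on the data.
Colliander, Kenig and Staffilani \cite{CKS} used a spatial weight and worked in
weighted Bourgain spaces. Molinet and Ribaud \cite{MR} and Herr \cite{H} used a
condition on the low frequencies instead. Herr's class of data contains that of
\cite{CKS} and is much larger, but his theorem does not follow the weight along
the flow, and its proof divides the frequencies and modulations into many
regions. Fonseca, Linares and Ponce \cite{FLP} gave a contraction argument in
weighted spaces based on smoothing and maximal function estimates. It needs
$s>3/2-3a/4$, which is above the energy regularity when $a<4/5$.

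Our purpose is to prove the theorem of \cite{CKS} by elementary means. From now
on $0<a<1$, and
\[
\alpha=1+a=2s_*,\qquad \om(\xi)=\xi|\xi|^\alpha,\qquad \jp{\xi}=1+|\xi|.
\]
We write $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. The free evolution $W(t)$ is the
Fourier multiplier with symbol $e^{-it\om(\xi)}$. The space-time transform is
$\mathcal Fu(\xi,\lambda)=\iint e^{-ix\xi+it\lambda}u\,dx\,dt$, so that free waves
live on the curve $\lambda=\om(\xi)$. The next two definitions are those of
\cite{CKS}.

\begin{definition}
The space $F^s$ consists of the functions for which
\[
\|f\|_{F^s}=\|f\|_{H^s}+\|xf\|_{H^{s-\alpha}}
\sim\big\|\jp{\xi}^{s-\alpha}\big(\jp{\xi}^\alpha|\hat f|+|\hat f'|\big)\big\|_{L^2}
\]
is finite. Schwartz functions are dense in it.
\end{definition}

\begin{definition}
Let $I_0=\{|\tau|<1\}$ and $I_j=\{2^{j-1}\le|\tau|<2^j\}$ for $j\ge1$. The spaces
$X^{1/2}_s$ and $Z^{1/2}_s$ are given by the norms\footnote{Smooth cut-offs are
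used in \cite{CKS}; they give equivalent norms. The last two terms in the norm
of $Z^{1/2}_s$ make up what is called the $Y$ norm there.}
\begin{align*}
\|u\|_{X^{1/2}_s}&=\sum_{j\ge0}2^{j/2}
\big\|\mathbf 1_{I_j}(\lambda-\om(\xi))\jp{\xi}^s\mathcal Fu\big\|_{L^2(\R^2)},\\
\|u\|_{Z^{1/2}_s}&=\|u\|_{X^{1/2}_s}+\|xu\|_{X^{1/2}_{s-\alpha}}+\|tu\|_{X^{1/2}_s}.
\end{align*}
The restrictions to $0\le t\le T$ of elements of $Z^{1/2}_s$ form the space
$Z^{1/2}_{s,T}$, which carries the quotient norm.
\end{definition}

\begin{theorem}\label{main}
Let $0<a<1$. For every $R>0$ there is a time $T=T(R)\in(0,1]$ with the following
property. If $s\ge s_*$ and $u_0$ belongs to
\[
U_s=\{f\in F^s:\|f\|_{F^{s_*}}<R\},
\]
then \eqref{ivp} has exactly one solution
$u\in Z^{1/2}_{s,T}\cap C([0,T],F^s)$. The map $u_0\mapsto u$ from $U_s$ into
this space is real analytic.
\end{theorem}

The choice $R=1+\|u_0\|_{F^{s_*}}$ gives Theorem 1 of \cite{CKS}, since $U_s$ is
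then a neighborhood of $u_0$ in $F^s$ and we may restrict to any $T'<T$.

\begin{remark}
We solve for the profile $W(-t)u(t)$, and we ask only that its Fourier transform
in time be integrable with values in $F^s$. Then $u$ is an absolutely convergent
superposition of modulated free waves, and it is enough to estimate two free
waves at one time frequency $\tau$. That estimate, Proposition \ref{prop1}, has
$a$ derivatives to spare. We convert half of them into decay in $\tau$, which
yields the contraction and the $Z^{1/2}_s$ regularity. The other half yield
persistence of regularity. No Strichartz estimate, interpolation, or comparison
of modulations is needed, and the weight is handled together with the
unweighted norm.
\end{remark}

\begin{remark}
Several of the ideas come from earlier work. It was observed in \cite{CKS} that
the weight controls a supremum in $\xi$ of the Fourier transform, and that this
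tames the low/high frequency interactions. The change of variables in Lemma
\ref{tri} is the one behind the local smoothing effect \cite{KPV91}. Its
combination with the Cauchy-Schwarz inequality is in the spirit of Tao \cite{T}
and of the frequency-restricted estimates of Correia, Oliveira and Silva
\cite{COS}. Superposition of modulated free waves is the usual transfer
principle \cite{Gi}. Gubinelli \cite{Gu} based a local theory for periodic KdV
on time integrals of the interaction of free waves. Nonlinear smoothing for
weighted data was proved by Correia \cite{C} for the gauged Benjamin-Ono
equation. No result from these papers is used below.
\end{remark}

Section \ref{linear} introduces the space of profiles and estimates integrals in
time. Section \ref{bilinear} treats the nonlinearity, and Section \ref{proof}
contains the contraction argument. A short appendix rewrites the $Z^{1/2}_s$ norm
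in terms of the profile.

\section{The linear estimates}\label{linear}

Let $E$ be $\mathbb C$ or one of the spaces $H^s$, $F^s$. For an $E$-valued
function of time we put $\tilde v(\tau)=\frac1{2\pi}\int e^{-it\tau}v(t)\,dt$, so
that $v(t)=\int e^{it\tau}\tilde v(\tau)\,d\tau$. We define Banach spaces $A(E)$
and $B(E)$ by
\[
\|v\|_{A(E)}=\|\tilde v\|_{L^1(\R,E)},\qquad
\|v\|_{B(E)}=\sum_{j\ge0}2^{j/2}\|\tilde v\|_{L^2(I_j,E)},
\]
and write $A=A(\mathbb C)$. Elements of $A(E)$ are continuous in $t$, and
\begin{equation}\label{emb}
\sup_t\|v(t)\|_E\le\|v\|_{A(E)}\lesssim\|v\|_{B(E)}
\end{equation}
by the Cauchy-Schwarz inequality. The norm of $A(E)$ is unchanged by
translations and dilations of $t$, and by multiplication by $e^{it\tau}$.

\begin{lemma}\label{duh}
Let $s\ge s_*$, $2\le p<\infty$ and $\varphi\in C_0^\infty(\R)$. Let
$h:\R\to H^{-1}$ be continuous and compactly supported, with
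$\tilde h\in L^p(\R,F^s)$, and set $\cI h(t)=\int_0^th(t')\,dt'$. Then, for all
$\delta>0$,
\begin{align}
\label{duhA}\|\varphi(t/\delta)\,\cI h\|_{A(F^s)}
&\le C_{\varphi,p}\,\delta^{1/p}\|\tilde h\|_{L^p(\R,F^s)},\\
\label{duhB}\|\varphi\,\cI h\|_{B(F^s)}
&\le C_{\varphi,p}\|\tilde h\|_{L^p(\R,F^s)}.
\end{align}
\end{lemma}

\begin{proof}
Plancherel's theorem in $L^2(\R,H^{-1})$ gives
\[
\varphi(t/\delta)\,\cI h(t)=\int m_\tau(t)\tilde h(\tau)\,d\tau,
\]
where
\[
m_\tau(t)=\varphi(t/\delta)\frac{e^{it\tau}-1}{i\tau}
=t\varphi(t/\delta)\int_0^1e^{itr\tau}\,dr .
\]
The first expression shows that $\|m_\tau\|_A\le2\|\varphi\|_A/|\tau|$, and the
second that $\|m_\tau\|_A\le\delta\|t\varphi\|_A$. The $L^{p'}$ norm of
$\min(\delta,1/|\tau|)$ is $C_p\delta^{1/p}$, so \eqref{duhA} follows from the
inequalities of Minkowski and H\"older.

Now let $w=\varphi\,\cI h$, so that $w'=\varphi'\,\cI h+\varphi h$. By
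\eqref{duhA}, both $w$ and $\varphi'\,\cI h$ belong to $A(F^s)$. As they have
compact support, their transforms lie in $L^1\cap L^\infty\subset L^p$. The
transform of $\varphi h$ is $\tilde\varphi*\tilde h$, which lies in $L^p$ by
Young's inequality. Hence
$\|\jp{\tau}\tilde w\|_{L^p}\lesssim\|\tilde h\|_{L^p}$, and H\"older's inequality
gives
\[
2^{j/2}\|\tilde w\|_{L^2(I_j,F^s)}\lesssim2^{-j/p}\|\tilde h\|_{L^p(\R,F^s)}.
\]
Summing in $j$ proves \eqref{duhB}.
\end{proof}

\section{The bilinear estimates}\label{bilinear}

Fix a real $\psi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and define
\begin{align*}
Q_t(f,g)&=-\tfrac12W(-t)\,\partial_x\big(W(t)f\cdot W(t)g\big),\\
K_\tau(f,g)&=\frac1{2\pi}\int e^{-it\tau}\psi(t)Q_t(f,g)\,dt .
\end{align*}
Since $s_*>1/2$, these symmetric bilinear maps are bounded from
$H^{s_*}\times H^{s_*}$ to $H^{-1}$, uniformly and strongly continuously in $t$
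and $\tau$. Our main estimate concerns free waves.

\begin{proposition}\label{prop1}
For $s\ge s_*$ and $\tau\in\R$,
\[
\|K_\tau(f,g)\|_{F^{s+a/2}}\le C_s\jp{\tau}^{-a/6}\|f\|_{F^s}\|g\|_{F^s}.
\]
\end{proposition}

For profiles that depend on time it has the following consequence.

\begin{proposition}\label{prop2}
Let $s\ge s_*$ and $p=7/a$. If $v,w\in A(F^s)$ and
$h(t)=\psi(t)Q_t(v(t),w(t))$, then
\[
\|\tilde h\|_{L^p(\R,F^{s+a/2})}\le C_s\|v\|_{A(F^s)}\|w\|_{A(F^s)}.
\]
\end{proposition}

We work on the plane $\xi_1+\xi_2+\xi_3=0$, on which the measures
$d\xi_1d\xi_2$, $d\xi_2d\xi_3$ and $d\xi_3d\xi_1$ coincide. On this plane we set
\begin{gather*}
M=\max_i|\xi_i|,\qquad N=1+M,\qquad \Omega=\om(\xi_1)+\om(\xi_2)+\om(\xi_3),\\
d\mu=\jp{\tau+\Omega}^{-2}\,d\xi_1d\xi_2 .
\end{gather*}

\begin{lemma}\label{tri}
For nonnegative functions $G_i=G_i(\xi_i)$, uniformly in $\tau$,
\begin{align}
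\label{tri1}\int N^{s_*}G_1G_2G_3\,d\mu&\lesssim\|G_1\|_2\|G_2\|_2\|G_3\|_2,\\
\label{tri2}\int N^{\alpha}G_1G_2G_3\,d\mu&\lesssim\|G_1\|_2\|G_2\|_2
\big(\|G_3\|_\infty+\|\jp{\xi}^{s_*}G_3\|_2\big).
\end{align}
By symmetry, the indices in \eqref{tri2} may be permuted.
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ let $J_k=\big||\xi_i|^\alpha-|\xi_j|^\alpha\big|$. If
$\xi_k\ne0$ is held fixed, then
\[
\frac{d\Omega}{d\xi_i}=(1+\alpha)\big(|\xi_i|^\alpha-|\xi_i+\xi_k|^\alpha\big)
\]
has modulus $(1+\alpha)J_k$ and vanishes only at $\xi_i=-\xi_k/2$. Taking $\Omega$
as the variable on each side of that point, we find
$\int J_k\jp{\tau+\Omega}^{-2}d\xi_i\le2$. Therefore
\begin{equation}\label{jac}
\int J_kG_k^2\,d\mu\le2\|G_k\|_2^2 .
\end{equation}

The region $M\le1$ contributes at most
$C\|G_1\|_2\|G_2\|_2\|G_3\|_{L^1[-1,1]}$ to \eqref{tri1}, which is acceptable.
The largest of the three numbers $|\xi_i|$ is the sum of the other two, so the
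smallest is at most $M/2$. Thus $N^\alpha\lesssim\max_kJ_k$ when $M\ge1$, and this
region contributes at most a constant times
\[
\sum_k\Big(\int J_kG_k^2\,d\mu\Big)^{1/2}
\Big(\iint G_i^2G_j^2\,d\xi_id\xi_j\Big)^{1/2}.
\]
Now \eqref{jac} gives \eqref{tri1}.

If $M\ge1$ and $|\xi_3|\le M/4$, then $|\xi_1|,|\xi_2|\ge3M/4$, and so
$J_1,J_2\gtrsim N^\alpha$. Otherwise $N\lesssim\jp{\xi_3}$. At every point,
therefore,
\[
N^\alpha\lesssim J_1^{1/2}J_2^{1/2}+N^{s_*}\jp{\xi_3}^{s_*}.
\]
For the first term we bound $G_3$ by its supremum and use the Cauchy-Schwarz
inequality and \eqref{jac}. For the second we use \eqref{tri1}. This proves
\eqref{tri2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
By density we may assume that $f$ and $g$ are Schwartz functions. Because
$s_*-\alpha=-s_*$,
\[
\|\hat f\|_\infty^2\le2\int|\hat f||\hat f'|\,d\xi
\le2\|\jp{\xi}^{s_*}\hat f\|_2\|\jp{\xi}^{-s_*}\hat f'\|_2
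\lesssim\|f\|_{F^{s_*}}^2 .
\]
Hence
\begin{equation}\label{sup}
\|\hat f\|_\infty+\|\jp{\xi}^{s_*}\hat f\|_2+\|\jp{\xi}^{-s_*}\hat f'\|_2
\lesssim\|f\|_{F^s},
\end{equation}
and likewise for $g$.

With $\xi_1=\xi-\xi_2$ and $\xi_3=-\xi$, the Fourier transform of $K_\tau(f,g)$ is
\[
k(\xi)=-\frac{i\xi}{4\pi}\int\tilde\psi(\tau+\Omega)\hat f(\xi_1)\hat g(\xi_2)\,d\xi_2 .
\]
Since $|\Omega|\lesssim N^3$, we have
$\jp{\tau}^{a/6}\lesssim\jp{\tau+\Omega}N^{a/2}$. The rapid decay of $\tilde\psi$
and $\tilde\psi'$ then gives
\[
|\tilde\psi(\tau+\Omega)|+|\tilde\psi'(\tau+\Omega)|
\lesssim\jp{\tau}^{-a/6}N^{a/2}\jp{\tau+\Omega}^{-2}.
\]
We differentiate $k$ under the integral with $\xi_2$ fixed. As
$|\partial_\xi\Omega|=|\om'(\xi_1)-\om'(\xi)|\lesssim N^\alpha$, we obtain
\[
\jp{\xi}^\alpha|k|+|k'|\lesssim\jp{\tau}^{-a/6}\jp{\xi}
\int N^{a/2}\big(N^\alpha|\hat f(\xi_1)|+|\hat f'(\xi_1)|\big)|\hat g(\xi_2)|
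\frac{d\xi_2}{\jp{\tau+\Omega}^2}.
\]
To form the norm of $F^{s+a/2}$ we multiply by $\jp{\xi}^{s+a/2-\alpha}$. Since
$s>a/2$,
\[
\jp{\xi}^{1+s+a/2-\alpha}N^{a/2}=\jp{\xi}^{s-a/2}N^{a/2}\le N^s.
\]
By duality it remains to show, for $G\ge0$ with $\|G\|_2=1$, that
\begin{equation}\label{goal}
\int N^s\big(N^\alpha|\hat f(\xi_1)|+|\hat f'(\xi_1)|\big)|\hat g(\xi_2)|\,
G(\xi_3)\,d\mu\lesssim\|f\|_{F^s}\|g\|_{F^s}.
\end{equation}

\noindent{\bf Case 1:} $|\xi_1|\ge|\xi_2|$. Here $N\sim\jp{\xi_1}$, so the
integrand is at most a constant times
\[
N^\alpha\big(\jp{\xi_1}^s|\hat f(\xi_1)|+\jp{\xi_1}^{s-\alpha}|\hat f'(\xi_1)|\big)\,
|\hat g(\xi_2)|\,G(\xi_3).
\]
We apply \eqref{tri2}, with the supremum on $\hat g$, and then \eqref{sup}.

\noindent{\bf Case 2:} $|\xi_1|\le|\xi_2|$. Here $N\sim\jp{\xi_2}$. Since also
$\jp{\xi_1}\le N$, the integrand is at most a constant times
\[
\big(N^\alpha|\hat f(\xi_1)|+N^{s_*}\jp{\xi_1}^{-s_*}|\hat f'(\xi_1)|\big)\,
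\jp{\xi_2}^s|\hat g(\xi_2)|\,G(\xi_3).
\]
We apply \eqref{tri2} to the first term, with the supremum on $\hat f$, and
\eqref{tri1} to the second. Then \eqref{sup} completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
We insert the Fourier integrals of $v$ and $w$ into $h$. Fubini's theorem in
$H^{-1}$ gives\footnote{Each $F^\sigma$ with $\sigma\ge s_*$ is separable and
embeds continuously in $H^{-1}$, so an $F^\sigma$-valued function that is
measurable in $H^{-1}$ is measurable in $F^\sigma$.}
\[
\tilde h(\tau)=\iint K_{\tau-\tau_1-\tau_2}
\big(\tilde v(\tau_1),\tilde w(\tau_2)\big)\,d\tau_1d\tau_2 .
\]
By Proposition \ref{prop1},
\[
\|\tilde h(\tau)\|_{F^{s+a/2}}\le C_s
\big(\jp{\cdot}^{-a/6}*\|\tilde v\|_{F^s}*\|\tilde w\|_{F^s}\big)(\tau).
\]
The function $\jp{\cdot}^{-a/6}$ belongs to $L^{7/a}$, and Young's inequality
finishes the proof.
\end{proof}

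\section{Proof of Theorem \ref{main}}\label{proof}

By Duhamel's formula, $u\in C([0,T],H^{s_*})$ solves \eqref{ivp} in the sense of
distributions if and only if its profile $v(t)=W(-t)u(t)$ satisfies
\begin{equation}\label{prof}
v(t)=u_0+\int_0^tQ_{t'}(v(t'),v(t'))\,dt',\qquad 0\le t\le T.
\end{equation}
For $0<T\le1$ we define the symmetric bilinear map
\[
\cN(v,w)(t)=\psi(t/T)\int_0^t\psi(t')Q_{t'}(v(t'),w(t'))\,dt'.
\]
Proposition \ref{prop2} and \eqref{duhA} show that, for all $s\ge s_*$,
\begin{equation}\label{NA}
\|\cN(v,w)\|_{A(F^{s+a/2})}\le C_sT^{a/7}\|v\|_{A(F^s)}\|w\|_{A(F^s)}.
\end{equation}
If we use instead \eqref{duhB}, with $\varphi(t)=\psi(t/T)$ and with
$\varphi(t)=t\psi(t/T)$, then Lemma \ref{norms} of the appendix gives
\begin{equation}\label{NZ}
\|W(t)\cN(v,w)\|_{Z^{1/2}_s}\le C_{s,T}\|v\|_{A(F^s)}\|w\|_{A(F^s)}.
\end{equation}
We allow complex-valued data. Every map below preserves real-valued functions,
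so holomorphic dependence on the data implies the real analyticity in the
theorem.

\smallskip
\noindent{\bf Existence.} Let $r=\|\psi\|_AR$, and choose $T=T(R)\le1$ so that
$8rC_{s_*}T^{a/7}\le1$. For $u_0\in U_{s_*}$ put
\[
\Phi(v)=\psi(t)u_0+\cN(v,v).
\]
We have $\Phi(v)-\Phi(w)=\cN(v+w,v-w)$ and
$\|\cdot\|_{F^{s_*}}\le\|\cdot\|_{F^{s_*+a/2}}$. By \eqref{NA}, $\Phi$ therefore
maps the closed ball of radius $2r$ in $A(F^{s_*})$ into itself, with Lipschitz
constant at most $1/2$. Its fixed point satisfies
\begin{equation}\label{fix}
v=\psi(t)u_0+\cN(v,v),
\end{equation}
and hence \eqref{prof}. The iterates $\Phi^n(0)$ are continuous polynomials in
$u_0$, and they converge to $v$ uniformly on $U_{s_*}$. Thus $u_0\mapsto v$ is
holomorphic from $U_{s_*}$ to $A(F^{s_*})$.

\smallskip
\noindent{\bf Regularity and analyticity.} Fix $s\ge s_*$. Suppose that
$u_0\mapsto v$ is holomorphic from $U_s$ to $A(F^\sigma)$ for some
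$\sigma\in[s_*,s]$, as we know it is for $\sigma=s_*$. By \eqref{fix} and
\eqref{NA}, the same holds with $\min(s,\sigma+a/2)$ in place of $\sigma$. This
step needs no smallness, so after finitely many steps we reach $\sigma=s$ with
the same $T$.

Lemma \ref{norms} shows that $u_0\mapsto\psi(t)W(t)u_0$ is a bounded linear map
from $F^s$ to $Z^{1/2}_s$. By \eqref{fix} and \eqref{NZ}, the function
$u(t)=W(t)v(t)$ therefore belongs to $Z^{1/2}_s$ and depends holomorphically on
$u_0\in U_s$. Its restriction to $[0,T]$ is the required solution, because
$Z^{1/2}_{s,T}$ embeds continuously in $C([0,T],F^s)$ by the same lemma.

\smallskip
\noindent{\bf Uniqueness.} Take two solutions in $Z^{1/2}_{s,T}$ with the same
data. By Lemma \ref{norms} and \eqref{emb}, their profiles extend to functions
$v_1,v_2\in A(F^{s_*})$. Let $t_0\in[0,T]$ be the largest time such that
$v_1=v_2$ on $[0,t_0]$, and suppose that $t_0<T$. For
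$I=[t_0,t_0+\delta]\subset[0,T]$ define
\[
d=\inf\big\{\|w\|_{A(F^{s_*})}:w=v_1-v_2\text{ on }I\big\}<\infty .
\]
If $w=v_1-v_2$ on $I$, then by \eqref{prof} the function
\[
\psi\Big(\frac{t-t_0}{\delta}\Big)\int_{t_0}^t\psi(t')\,
Q_{t'}\big(v_1(t')+v_2(t'),w(t')\big)\,dt'
\]
also equals $v_1-v_2$ on $I$. The norms in \eqref{duhA} are invariant under time
translation, so that estimate and Proposition \ref{prop2} give
\[
d\le C\delta^{a/7}\|v_1+v_2\|_{A(F^{s_*})}\,d .
\]
For small $\delta$ this forces $d=0$. Then $v_1=v_2$ on $I$ by \eqref{emb},
contrary to the choice of $t_0$. Hence $t_0=T$, and the theorem is proved.
\qed

\begin{remark}
By \eqref{NA}, the nonlinear part of the solution is smoother than the data:
$u(t)-W(t)u_0\in C([0,T],F^{s+a/2})$. At $a=0$ both this gain and the decay in
$\tau$ disappear, in agreement with the counterexample to the bilinear estimate
given in \cite{CKS}.
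\end{remark}

\section{Appendix: Profiles and the $Z$ norm}

\begin{lemma}\label{norms}
Let $s\ge s_*$ and $u(t)=W(t)v(t)$. Then
\begin{equation}\label{equiv}
\|u\|_{Z^{1/2}_s}\sim\|v\|_{B(F^s)}+\|tv\|_{B(H^s)}.
\end{equation}
Moreover, $Z^{1/2}_{s,T}$ embeds continuously in $C([0,T],F^s)$.
\end{lemma}

\begin{proof}
The Fourier transform in $x$ of $\tilde v(\tau)$ is
$\frac1{2\pi}\mathcal Fu(\xi,\om(\xi)-\tau)$. So for every $\sigma$ the
$X^{1/2}_\sigma$ norm of a function is a constant multiple of the $B(H^\sigma)$
norm of its profile. The profile of $tu$ is $tv$. Differentiating
$e^{-it\om(\xi)}\hat v(t,\xi)$ in $\xi$, we find that the profile of $xu$ is
\begin{equation}\label{comm}
W(-t)\big(xW(t)v\big)=xv+(1+\alpha)\,tD_x^\alpha v .
\end{equation}
Since $\|tD_x^\alpha v\|_{B(H^{s-\alpha})}\le\|tv\|_{B(H^s)}$, the triangle
inequality gives both directions of \eqref{equiv}.

Identity \eqref{comm} also shows that $W(t)$ is strongly continuous on $F^s$,
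with norm $O(\jp{t})$. The embedding now follows from \eqref{equiv} and
\eqref{emb}.
\end{proof}

\end{document}
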